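\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newcommand*{\scri}{\ensuremath{\mathscr{I}}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\curl}{\operatorname{curl}}

\title{The effective action of supertranslation modes\\ from the gravitational path integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Infrared divergences of gravitational scattering are described by effective actions on the celestial sphere, whose coefficients have so far been fixed at least in part by matching to amplitudes. We compute these actions from Einstein gravity. Between two de Sitter cutoff surfaces near spatial infinity, the quadratic path integral reduces exactly to that of a free scalar field, the relative supertranslation of the two surfaces. In four dimensions this one field yields the Goldstone--memory action, antipodal matching and the action responsible for the Coulomb phase, for arbitrary masses and with no adjustable constant. The same calculation gives a conformally invariant supertranslation action in every dimension, which is local in even dimensions, and the normalized quadratic action of superrotation modes in four dimensions.}

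\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Virtual soft gravitons multiply every four-dimensional scattering amplitude by a universal infrared (IR) divergent factor. Consider hard particles with momenta $p_j=m_j\hat p_j$, with $\eta_j=+1$ if outgoing and $\eta_j=-1$ if incoming, and set $\cosh\chi_{ij}=-\hat p_i\cdot\hat p_j$. Weinberg's result \cite{Weinberg} reads
\begin{equation}
\label{eq:Weinberg}
\log\mathcal{A}_{\text{soft}}=-\frac{G\log\Lambda}{2\pi}\sum_{i,j}\eta_i\eta_j m_im_j\,\frac{\chi_{ij}\cosh2\chi_{ij}}{\sinh\chi_{ij}}
+\frac{iG\log\Lambda}{2}\sum_{i\neq j}\delta_{\eta_i\eta_j}m_im_j\,\frac{\cosh2\chi_{ij}}{\sinh\chi_{ij}}\,,
\end{equation}
where $\Lambda$ is the ratio of the two cutoffs that delimit the soft region. The second term is the Coulomb phase. For massless particles, the first term is generated by vertex operators of the supertranslation Goldstone mode $C$, provided $C$ is given a suitable two-point function on the celestial sphere $\cS$ \cite{Himwich,Kalyanapuram}.

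Nguyen and Salzer \cite{NS} proposed to obtain this two-point function from the gravitational action near spatial infinity. They evaluated the counterterm of Comp\`ere and Dehouck \cite{CD} on supertranslated vacua and found an action which, written on the sphere, is
\begin{equation}
\label{eq:NS}
S_{\text{IR}}=-\frac{\log\Lambda}{32\pi G}\int_{\cS} C\,D^2(D^2+2)\,C\,.
\end{equation}
This identifies the correct differential operator. To recover the soft factor, however, they had to divide \eqref{eq:NS} by $\log^2\Lambda$ and absorb the remaining constant into the cutoff. The term \eqref{eq:NS} also cancels in the total action, and neither masses nor the Coulomb phase were included.

The effective description has since been extended. Kapec and Mitra \cite{KM} constructed from symmetry a soft effective action for $C$ and the memory mode, and fixed its coefficient by matching. A bulk derivation exists for abelian gauge theory \cite{HMSZ}. For gravity it has been carried out to linear order in the memory \cite{HRZ}, whereas the IR divergence sits in the quadratic term. Choi and Mitra \cite{CM1} generalized the action so that it implies antipodal matching, and noted that a complete derivation in gravity is still lacking. The two-point function of $C$ has also been studied through mode expansions and representation theory \cite{FPR,BDV,AN}.

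The Coulomb phase has been treated separately. In \cite{CM2} it is reproduced by zero modes of the Fierz--Pauli action on the hyperboloids at timelike infinity. That construction regulates a factor $\delta(0)$, selects a boundary condition on each hyperboloid, and takes the Goldstone sector as an input. For massless particles, an action for two constant vectors that generates the phase is postulated in \cite{dBHOV}.

The aim of this paper is to derive all of these actions from a single path integral. We consider Einstein gravity between two hyperboloids of radii $\Lambda_\pm$, with $\Lambda=\Lambda_+/\Lambda_-$, and keep only the fluctuation $\Phi$ of the proper distance between them. We show that integrating out the rest of the metric at quadratic order gives exactly
\begin{equation}
\label{eq:main}
I_{\text{eff}}[\Phi]=\frac{1}{8\pi G\log\Lambda}\int_{S^3}\left(D_a\Phi D^a\Phi-3\Phi^2\right)\,,
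\end{equation}
where the hyperboloid has been continued to a sphere. The boundary value of $\Phi$ is $C$, and its action turns out to be $-\pi S_{\text{IR}}/\log^2\Lambda$. This explains the factor introduced by hand in \cite{NS} and corrects the sign and normalization. We then obtain the actions of \cite{KM,CM1,CM2} and the infrared action of \cite{dBHOV}, with their coefficients and their couplings to hard particles. Formula \eqref{eq:Weinberg} is never used, and serves as a check. Two further results have no counterpart in those works: the conformally invariant action \eqref{eq:Icel} in any dimension, and the normalized superrotation action \eqref{eq:IY}.

Several ingredients are borrowed. The treatment of Wilson lines as static sources on a sphere or hyperboloid follows \cite{Chien}, and was applied to gravity in \cite{MW}. The gauge we use is the analogue of the spatially flat gauge of cosmology. The tachyonic mass in \eqref{eq:main} is familiar from the radion between de Sitter branes \cite{GS,CF}, and also appears for de Sitter boundaries in flat space \cite{AAG}. That such a tachyon carries the same Lorentz representation as $C$ was discussed in \cite{NS,tachyon}.

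In section~\ref{sec:shell} we perform the path integral. In section~\ref{sec:null} we take the limit to null infinity, and in section~\ref{sec:celestial} we extract the celestial actions. In section~\ref{sec:soft} we couple hard particles and compute the soft factor. We close with a discussion of the scope of the results.

\paragraph{Conventions.} Spacetime has dimension $d+2\geq4$ and mostly plus signature. Indices $a,b,\dots$ refer to the unit de Sitter hyperboloid or its continuation $S^{d+1}$, and are moved with the metric $h_{ab}$. Indices $A,B,\dots$ refer to $\cS=S^d$ with round metric $\gamma_{AB}$, and $\langle AB\rangle$ is the symmetric tracefree part. The symbol $D$ denotes the covariant derivative of the space on which a field lives. Points of $\cS$ are labelled by null vectors $q=(1,\hat x)$. Volume elements are implicit, and path integrals are weighted by $e^{-I}$ or $e^{iS}$.

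\section{Gravity between two cutoff surfaces}
\label{sec:shell}

Outside the light cone of the scattering region we use the coordinates
\begin{equation}
x^\mu=\rho X^\mu\,,\qquad X=(\sinh\tau,\,\cosh\tau\,\hat x)\,,
\end{equation}
and write the metric as
\begin{equation}
\dd s^2=N^2\dd\rho^2+H_{ab}(\dd x^a+N^a\dd\rho)(\dd x^b+N^b\dd\rho)\,.
\end{equation}
Flat space has $N=1$, $N^a=0$ and $H_{ab}=\rho^2h_{ab}$. As in \cite{NS}, the soft region is $\Lambda_-<\rho<\Lambda_+$, with boundaries $\mathcal H_\pm$. We assume no expansion in $1/\rho$, no parity condition and no field equation.

We define the vacuum path integral by setting $\tau=-i\psi$ with $|\psi|\leq\pi/2$. The hyperboloid becomes $S^{d+1}$ and the soft region becomes a spherical shell. Lorentzian correlators are obtained by the usual continuation, ending at $x^0(1-i0)$.

\paragraph{Action principle.} We fix the induced metrics on $\mathcal H_\pm$ to be $\Lambda_\pm^2h_{ab}$. The Einstein--Hilbert action with Gibbons--Hawking--York terms on both boundaries is
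\begin{equation}
\label{eq:ADM}
I=-\frac{1}{16\pi G}\int\dd\rho\dd^{d+1}x\,N\sqrt H\left(R[H]+K^2-K_{ab}K^{ab}\right)\,,
\end{equation}
where $K_{ab}$ is the extrinsic curvature of the slices, contracted with $H_{ab}$. Intrinsic counterterms are constants and the shell has no corners, so nothing else has to be added.

We expand \eqref{eq:ADM} to second order around flat space. In four dimensions this truncation is controlled by $\Lambda_-$ alone. Set $x=\Lambda_-y$ and $g_{\mu\nu}=\delta_{\mu\nu}+\hat h_{\mu\nu}(y)/\Lambda_-$. The term of order $k$ in $\hat h$ then carries the factor $\Lambda_-^{2-k}/G$. All interactions therefore drop out, order by order in perturbation theory, when $\Lambda_-\to\infty$ at fixed $\Lambda$. We take this limit before any other. For $d>2$, and for the superrotation modes below, our results are the leading order in $G/\Lambda_-^d$.

\paragraph{Supertranslation mode.} Linearized diffeomorphisms act as
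\begin{equation}
\label{eq:diffeo}
\delta N=\partial_\rho\xi^\rho\,,\qquad
\delta N^a=\partial_\rho\xi^a+\rho^{-2}D^a\xi^\rho\,,\qquad
\delta H_{ab}=2\rho\,\xi^\rho h_{ab}+2\rho^2D_{(a}\xi_{b)}\,.
\end{equation}
Those that vanish on $\mathcal H_\pm$ are redundancies. They preserve the excess proper distance
\begin{equation}
\label{eq:Phi}
\Phi(X)=\int_{\Lambda_-}^{\Lambda_+}\dd\rho\,(N-1)\,.
\end{equation}
A supertranslation at spatial infinity is an angle-dependent shift of $\rho$. If the shift equals $\omega_\pm(X)$ on $\mathcal H_\pm$, then $\delta\Phi=\omega_+-\omega_-$. Thus $\Phi$ measures the supertranslation of the outer surface relative to the inner one.

\paragraph{Integrating out the metric.} On each sphere, the perturbation of $H_{ab}$ has the York decomposition \cite{York}
\begin{equation}
H_{ab}-\rho^2h_{ab}=\rho^2h^{\text{TT}}_{ab}+2\rho\,\omega\,h_{ab}+2\rho^2D_{(a}\zeta_{b)}\,.
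\end{equation}
Here $h^{\text{TT}}$ is transverse and traceless, and $\zeta$ is orthogonal to the conformal Killing vectors. The decomposition is unique, so $\omega$ and $\zeta$ vanish on $\mathcal H_\pm$. By \eqref{eq:diffeo} they can be removed by a redundancy, with a field-independent Jacobian.

The remaining fields are $h^{\text{TT}}$, $N$ and $N^a$. Transverse traceless harmonics belong to representations of $SO(d+2)$ that occur in neither scalars nor vectors. Hence $h^{\text{TT}}$ decouples in the quadratic action, and its integral cancels from normalized correlators of $N$ and $N^a$.

We may therefore evaluate \eqref{eq:ADM} at $H_{ab}=\rho^2h_{ab}$. With $e_{ab}=D_{(a}N_{b)}$ and $e=D_aN^a$, we have
\begin{equation}
K^a{}_b=\frac1N\left(\frac{\delta^a_b}{\rho}-e^a{}_b\right)\,,\qquad R[H]=\frac{d(d+1)}{\rho^2}\,,
\end{equation}
and so
\begin{equation}
\label{eq:lapse}
I=-\frac{1}{16\pi G}\int\dd\rho\,\rho^{d+1}\int_{S^{d+1}}\left[\frac{d(d+1)}{\rho^2}\Big(N+\frac1N\Big)+\frac1N\Big(e^2-e_{ab}e^{ab}-\frac{2d}{\rho}\,e\Big)\right].
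\end{equation}
Write $N=1+\phi$ and $N_a=V_a+D_a\beta$ with $D^aV_a=0$. Integration by parts with $R_{ab}[h]=d\,h_{ab}$ gives
\begin{equation}
\int\left(e^2-e_{ab}e^{ab}\right)=\int\Big(d\,(D\beta)^2+\tfrac12V^a(D^2+d)V_a\Big)\,.
\end{equation}
The linear terms in \eqref{eq:lapse} integrate to zero. Up to a total derivative on the sphere, the quadratic scalar terms in the bracket are
\begin{equation}
d\left[\frac{d+1}{\rho^2}\phi^2-\frac2\rho D_a\phi D^a\beta+(D\beta)^2\right]
=d\left[\frac{(d+1)\phi^2-(D\phi)^2}{\rho^2}+(DB)^2\right],
\end{equation}
where $B=\beta-\phi/\rho$. We now define
\begin{equation}
\phi=\frac{\sigma}{\rho^{d-1}}\,,\qquad t(\rho)=\int_{\Lambda_-}^\rho\frac{\dd\rho'}{\rho'^{\,d-1}}\,,\qquad L=t(\Lambda_+)\,,
\end{equation}
so that $L=\log\Lambda$ in four dimensions. The quadratic action becomes
\begin{align}
\label{eq:quadratic}
I^{(2)}={}&\frac{d}{16\pi G}\int_0^L\dd t\int_{S^{d+1}}\left[(D\sigma)^2-(d+1)\sigma^2\right]\\
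&-\frac{1}{16\pi G}\int\dd\rho\,\rho^{d+1}\int_{S^{d+1}}\left[d\,(DB)^2+\tfrac12V^a(D^2+d)V_a\right].\nonumber
\end{align}
The fields have arbitrary radial dependence, yet no radial derivative appears. The field $B$ and the constant harmonic of $\sigma$ have the wrong sign. Their contours are rotated as usual \cite{GHP}, so that propagators are the inverses of the quadratic forms.

By \eqref{eq:Phi} we have $\Phi=\int_0^L\sigma\dd t$. Split $\sigma=\Phi/L+\tilde\sigma$ with $\int_0^L\tilde\sigma\dd t=0$. The cross term in \eqref{eq:quadratic} vanishes, and the integrals over $\tilde\sigma$, $B$ and $V$ do not depend on $\Phi$. We are left with
\begin{equation}
\label{eq:Ieff}
I_{\text{eff}}[\Phi]=\frac{d}{16\pi GL}\int_{S^{d+1}}\left[(D\Phi)^2-(d+1)\Phi^2\right],
\end{equation}
which for $d=2$ is \eqref{eq:main}.

The harmonics of $\sigma$ linear in $X$ have zero action. In $\tilde\sigma$ they are residual redundancies, generated by $\xi^\rho=a(\rho)\cdot X$ and $\xi_a=\rho^{-1}D_a\xi^\rho$ with $a(\Lambda_\pm)=0$. The modes $\Phi=a\cdot X$ translate one boundary relative to the other, and we will see that their integral imposes momentum conservation. Two-point functions are therefore needed only up to terms linear in one of their two arguments. We denote equality in this sense by $\simeq$.

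\section{Limit to null infinity}
\label{sec:null}

From \eqref{eq:quadratic} and \eqref{eq:Ieff} we read off
\begin{equation}
\label{eq:prop}
\langle\sigma(t,X)\sigma(t',X')\rangle\simeq\frac{8\pi G}{d}\,\delta(t-t')\,\cG(Z)\,,\qquad
\langle\Phi(X)\Phi(X')\rangle\simeq\frac{8\pi GL}{d}\,\cG(Z)\,.
\end{equation}
Here $Z=X\cdot X'$, and $\cG$ is the Green function with the zero modes removed,
\begin{equation}
\label{eq:Green}
-(D^2+d+1)\,\cG=\delta(X,X')-\frac{d+2}{\Omega}\,Z\,,\qquad
\Omega=\text{Vol}(S^{d+1})=\frac{2\pi^{1+d/2}}{\Gamma(1+d/2)}\,.
\end{equation}
Different radii fluctuate independently. The accumulated supertranslation $\int_0^t\sigma\dd t'$ thus performs a Brownian motion in $t$, which is why its variance is proportional to $L$.

Away from coincident points, \eqref{eq:Green} reads
\begin{equation}
(1-Z^2)\,\cG''-(d+1)Z\,\cG'+(d+1)\,\cG=\frac{d+2}{\Omega}\,Z\,.
\end{equation}
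The solution is regular at $Z=-1$, hence analytic off the cut $Z\geq1$, and it behaves as $(1-Z)^{(1-d)/2}$ near $Z=1$. Infinity is a regular singular point, where homogeneous solutions behave as $Z$ and $Z^{-d-1}$. The source resonates with the first of these and produces a logarithm. Substitution fixes its coefficient,
\begin{equation}
\label{eq:asymp}
\cG(Z)=\frac1\Omega(1-Z)\log(1-Z)+\text{const}\cdot Z+O(\log|Z|)\,,\qquad |Z|\to\infty\,.
\end{equation}

The celestial Goldstone mode is defined by the standard map between supertranslations at spatial and null infinity \cite{Troessaert,NS},
\begin{equation}
\label{eq:C}
C(q)=\lim_{\tau\to\infty}\frac{\Phi(X)}{\cosh\tau}\,.
\end{equation}
Its relation to the Bondi shear is checked in appendix~\ref{app:memory}. At equal times,
\begin{equation}
w\equiv1-Z=(-q\cdot q')\cosh^2\tau\,.
\end{equation}
For all $w>0$, the remainder in \eqref{eq:asymp} is bounded by a multiple of $w^{(1-d)/2}+w^{1/2}$. Both powers are integrable on $S^d$. After division by $\cosh^2\tau$, the remainder therefore tends to zero in $L^1(S^d)$ and leaves no contact term. The term $q\cdot q'\log\cosh^2\tau$ is linear in $q$ and drops out. We obtain
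\begin{equation}
\label{eq:CC}
\langle C(q)C(q')\rangle\simeq\frac{8\pi GL}{d\,\Omega}\,(-q\cdot q')\log(-q\cdot q')\,.
\end{equation}
If $X'$ is a fixed complex point at which $\operatorname{Im}(q\cdot X')$ has the same nonzero sign for all $q$, then \eqref{eq:asymp} likewise gives
\begin{equation}
\label{eq:CPhi}
\langle C(q)\Phi(X')\rangle\simeq\frac{8\pi GL}{d\,\Omega}\,(-q\cdot X')\log(-q\cdot X')\,.
\end{equation}

\paragraph{Antipodal matching.} Let $C^+=C$, and define its past counterpart at the antipodal point by
\begin{equation}
C^-(q)=-\lim_{\tau\to\infty}\frac{\Phi(-X)}{\cosh\tau}\,.
\end{equation}
The sign makes $C^+$ and $C^-$ agree on translations. By symmetry, $\langle C^-C^-\rangle$ is again \eqref{eq:CC}. The mixed correlator involves $-\cG(-Z)$, whose leading term is $\Omega^{-1}w(\log w\pm i\pi)$. The imaginary part is linear in $q$. The light-cone singularity is now a fixed distribution in $w$ near $w=2$. This region has measure of order $\cosh^{-d}\tau$ on $\cS$ and does not contribute in the limit.

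Hence $\langle C^+C^-\rangle$ also equals \eqref{eq:CC}. In the same way, replacing $C^+$ by $C^-$ changes \eqref{eq:CPhi} only by a multiple of $q\cdot X'$. The difference $C^+-C^-$ has vanishing contractions with all these fields, so inside their correlators
\begin{equation}
\label{eq:matching}
C^+=C^-\qquad\text{modulo translations}\,.
\end{equation}

\section{Effective actions on the celestial sphere}
\label{sec:celestial}

The field $C$ is Gaussian, so its action is found by inverting \eqref{eq:CC}. We use the Funk--Hecke formula
\begin{equation}
\int_{\cS}\dd^d\hat x'\,(-q\cdot q')^a\,Y_\ell(\hat x')=2^{a+d}\pi^{d/2}\,\frac{\Gamma(a+d/2)\,(-a)_\ell}{\Gamma(a+\ell+d)}\,Y_\ell(\hat x)\,.
\end{equation}
For $\ell\geq2$, the Pochhammer symbol $(-a)_\ell$ vanishes at $a=1$ with derivative $(\ell-2)!$. Differentiating at $a=1$ gives
\begin{equation}
\label{eq:Cmodes}
\langle CC\rangle\simeq\frac{2^{d+3}\,\Gamma(1+d/2)^2\,GL}{d}\;\cP^{-1}\,,\qquad
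\cP\,Y_\ell=(\ell-1)\,\ell\cdots(\ell+d)\,Y_\ell\,.
\end{equation}
The effective action of the supertranslation mode in $d+2$ dimensions is therefore
\begin{equation}
\label{eq:Icel}
I[C]=\frac{d}{2^{d+4}\,\Gamma(1+d/2)^2\,GL}\int_{\cS}C\,\cP\,C\,.
\end{equation}
It is non-negative and vanishes only on translations. Since \eqref{eq:CC} is Lorentz covariant modulo translations, the action is conformally invariant with $C$ of weight $-1$. For even $d$ we can pair the factors $\ell+j$ and $\ell+d-1-j$ to get
\begin{equation}
\cP=\prod_{j=-1}^{d/2-1}\left[-D^2+j(d-1-j)\right].
\end{equation}
This is the conformally covariant differential operator of order $d+2$ \cite{GJMS}, so the action is local.

For $d>2$, $L$ stays finite as $\Lambda_+\to\infty$ and there is no IR divergence. The finite soft exchange then depends on how the soft region is delimited. This is why \eqref{eq:Icel}, obtained with Lorentz invariant cutoffs, need not agree with the nonlocal Goldstone action found with momentum cutoffs in \cite{KM}.

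From now on $d=2$. Then $\cP=D^2(D^2+2)$ and
\begin{equation}
\label{eq:I4}
I[C]=\frac{1}{32G\log\Lambda}\int_{\cS}C\,\cP\,C\,,\qquad
\langle C(q)C(q')\rangle\simeq\frac{2G\log\Lambda}{\pi}(-q\cdot q')\log(-q\cdot q')\,.
\end{equation}
Comparison with \eqref{eq:NS} gives $I[C]=-\pi S_{\text{IR}}/\log^2\Lambda$, as announced.

\paragraph{Memory mode.} The path integral contains a second celestial field,
\begin{equation}
\label{eq:N}
\cN(t,q)=i\pi\lim_{\tau\to\infty}\frac{\sigma(t,X)}{\cosh\tau}\,.
\end{equation}
We show in appendix~\ref{app:memory} that, with this normalization, $\cN_{AB}=-2D_{\langle A}D_{B\rangle}\cN$ measures the zero-frequency limit of the Bondi news. From \eqref{eq:prop} and \eqref{eq:Cmodes},
\begin{equation}
\label{eq:CN}
\langle CC\rangle\simeq16GL\,\cP^{-1}\,,\qquad
\langle\cN(t)\,C\rangle\simeq16\pi iG\,\cP^{-1}\,,\qquad
\langle\cN(t)\,\cN(t')\rangle\simeq0\quad(t\neq t')\,.
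\end{equation}
Correlators do not depend on the radii at which the $\cN$'s are inserted, as long as these are distinct, so we drop the label $t$. Inverting the $2\times2$ matrix \eqref{eq:CN} gives the joint action
\begin{align}
I[C,\cN]&=\frac{\log\Lambda}{32\pi^2G}\int_{\cS}\cN\,\cP\,\cN-\frac{i}{16\pi G}\int_{\cS}C\,\cP\,\cN\nonumber\\
\label{eq:SEA}
&=\frac{\log\Lambda}{2\pi\kappa^2}\int_{\cS}\cN_{AB}\cN^{AB}-\frac{i}{\kappa^2}\int_{\cS}C_{AB}\cN^{AB}\,.
\end{align}
Here $\kappa^2=32\pi G$ and $C_{AB}=-2D_{\langle A}D_{B\rangle}C$, and we used $\int C_{AB}\cN^{AB}=2\int C\,\cP\,\cN$.

This is the soft effective action of \cite{KM}, including the term quadratic in the memory. We may also keep $C^\pm$ as separate variables and impose \eqref{eq:matching} with a Lagrange multiplier $\cN^++\cN^-$, where $\cN=\cN^+-\cN^-$. The product $C\cN$ then becomes $C^+\cN^+-C^-\cN^-$. The result is eq.~(3.24) of \cite{CM1}, whose $C$ is defined with the opposite sign.

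\paragraph{Superrotation modes.} The vector sector of \eqref{eq:quadratic} can be treated in the same way. By \eqref{eq:diffeo}, the transverse vector $W^a=\int V^a\dd\rho$ is invariant under redundancies. It measures the relative volume-preserving diffeomorphism of the two boundaries. Split $V^a=W^a/(L'\rho^3)+\tilde V^a$ with $\int\tilde V^a\dd\rho=0$. The cross term again vanishes, and
\begin{equation}
\label{eq:IW}
I_{\text{eff}}[W]=\frac{1}{32\pi GL'}\int_{S^3}W^a(-D^2-2)W_a\,,\qquad
L'=\int_{\Lambda_-}^{\Lambda_+}\frac{\dd\rho}{\rho^3}=\frac{\Lambda_-^{-2}-\Lambda_+^{-2}}{2}\,.
\end{equation}
The limit $Y^A=\lim_{\tau\to\infty}W^A$ is a vector field on $\cS$, that is, a generalized superrotation \cite{CL}. We compute its action in appendix~\ref{app:vector}. In a stereographic coordinate $z=x^1+ix^2$ it is
\begin{equation}
\label{eq:IY}
I[Y]=\frac{c}{24\pi}\int\dd^2x\left(\bar\partial Y^z\,\partial^3Y^z+\text{c.c.}\right)\,,\qquad
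c=\frac{3\pi}{G\left(\Lambda_-^{-2}-\Lambda_+^{-2}\right)}\,.
\end{equation}

This is the quadratic part of the Alekseev--Shatashvili action, whose form was obtained for superrotation vacua from a Chern--Simons description of $\scri$ in \cite{NS2}. Coefficients that scale as a cutoff area over $G$ have appeared in related settings \cite{CFS,PV,OTTW}. Here $c$ is a cutoff-dependent stiffness, and we do not interpret it as a central extension of the charge algebra. It tends to $3\pi\Lambda_-^2/G$ as $\Lambda_+\to\infty$. The fluctuations of superrotation modes are thus IR finite, unlike those of supertranslation modes.

\section{Path integral for the complete soft factor}
\label{sec:soft}

The hard process takes place inside $\mathcal H_-$. A particle leaving it crosses the Euclidean shell along a radial line in a direction $X_j$, and contributes $e^{-m_j\times\text{length}}$. Removing the free propagation leaves
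\begin{equation}
\label{eq:W}
\cW_j=e^{-m_j\Phi(X_j)}\,.
\end{equation}
In the scaling of section~\ref{sec:shell}, worldline couplings of order $k$ in $\hat h$ carry $m_j\Lambda_-^{1-k}$. Couplings to recoil and spin also carry negative powers of $\Lambda_-$. Hence only \eqref{eq:W} survives.

The Lorentzian worldline $x=\eta_j\hat p_js$ is reached by setting $\rho=is$, that is,
\begin{equation}
\label{eq:cont}
X_j=-i\eta_j\hat p_j\,.
\end{equation}
This rotation does not change the ratio of the cutoffs. The zero modes $\Phi=a\cdot X$ contribute $\int\dd^4a\,\exp(ia\cdot\sum_j\eta_jp_j)$, which is the momentum-conserving delta function.

On $S^3$ we set $Z=\cos\theta$. Then
\begin{equation}
\label{eq:G3}
\cG\simeq\frac{(\pi-\theta)\cos2\theta}{4\pi^2\sin\theta}\,.
\end{equation}
To check this, note that $(D^2+3)(u/\sin\theta)=(u''+4u)/\sin\theta$, and that $u=(\pi-\theta)\cos2\theta$ obeys $u''+4u=4\sin2\theta$. The function \eqref{eq:G3} is regular at $\theta=\pi$ and behaves as $1/4\pi\theta$ at the origin, so it solves \eqref{eq:Green}. The Gaussian integral gives
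\begin{equation}
\label{eq:AE}
\log\Big\langle\prod_j\cW_j\Big\rangle=\frac{G\log\Lambda}{2\pi}\sum_{i,j}m_im_j\,\frac{(\pi-\theta_{ij})\cos2\theta_{ij}}{\sin\theta_{ij}}\,.
\end{equation}

For $i=j$ the fraction is $\pi/\theta-1+O(\theta)$. We regulate it at a fixed proper separation $\epsilon=\rho\theta$ under the integral $\int\dd\rho/\rho$. The pole gives $Gm_j^2(\Lambda_+-\Lambda_-)/2\epsilon$, which renormalizes the mass, and the finite part $-1$ remains.

For $i\neq j$ we continue the relative velocity from Euclidean time to $x^0(1-i0)$. If $\eta_i=\eta_j$, this gives $\tan\theta_{ij}\to-i\tanh\chi_{ij}$, so $\theta_{ij}\to-i\chi_{ij}$. Otherwise $\theta_{ij}\to\pi+i\chi_{ij}$. In both cases
\begin{equation}
\label{eq:kernel}
\frac{(\pi-\theta_{ij})\cos2\theta_{ij}}{\sin\theta_{ij}}\;\longrightarrow\;
\left(-\eta_i\eta_j\chi_{ij}+i\pi\delta_{\eta_i\eta_j}\right)\frac{\cosh2\chi_{ij}}{\sinh\chi_{ij}}\,.
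\end{equation}
Equation \eqref{eq:AE} then becomes exactly \eqref{eq:Weinberg}, in both modulus and phase.

\paragraph{Soft theorem.} An insertion of $\cN$ contracts only with the $\cW_j$. By \eqref{eq:prop} and \eqref{eq:N}, the contraction $\langle\cN\Phi\rangle$ is $i\pi/L$ times \eqref{eq:CPhi}. Each insertion therefore multiplies the amplitude by
\begin{equation}
\label{eq:softthm}
\cN\simeq2G\sum_j\eta_j\,(p_j\cdot q)\log(-p_j\cdot q)\,,\qquad
\cN_{AB}=-4G\sum_j\eta_j\,\frac{(p_j\cdot D_{\langle A}q)(p_j\cdot D_{B\rangle}q)}{p_j\cdot q}\,.
\end{equation}
This is the leading soft graviton theorem for any number of soft gravitons.

\paragraph{Goldstone and Coulomb sectors.} It remains to find which part of $\cW_j$ is carried by $C$. Extend $C$ to the mass shell $H_3$ as in \cite{CL},
\begin{equation}
\hat C(\hat p)=\frac{1}{4\pi}\int_{\cS}\frac{C(q)}{(-\hat p\cdot q)^3}\,.
\end{equation}
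This maps $a\cdot q$ to $a\cdot\hat p$, so it respects $\simeq$. We need two integrals,
\begin{align}
\label{eq:int1}
\frac{1}{4\pi}\int_{\cS}\frac{-q\cdot q'}{(-\hat p\cdot q)^3}\log\frac{q\cdot q'}{\hat p\cdot q}
&=(-\hat p\cdot q')\left[\log(-2\hat p\cdot q')-\tfrac12\right],\\
\label{eq:int2}
\frac{1}{4\pi}\int_{\cS}\frac{-\hat p\cdot q}{(-\hat p'\cdot q)^3}\log\frac{\hat p\cdot q}{\hat p'\cdot q}
&=\frac{1}{2\sinh\chi}\int_{e^{-\chi}}^{e^\chi}y\log y\dd y=\frac{\chi\cosh2\chi}{2\sinh\chi}-\frac{\cosh\chi}{2}\,.
\end{align}
Both integrands have degree $-2$ in $q$, so the integrals are Lorentz invariant. We evaluated them in the rest frames of $\hat p$ and $\hat p'$, respectively. The denominators inside the logarithms only add terms linear in $q'$ and in $\hat p$, respectively. Applying these integrals to \eqref{eq:I4} gives
\begin{equation}
\label{eq:hatC}
\langle\hat C(\hat p)\,C(q)\rangle\simeq\frac{2GL}{\pi}(-\hat p\cdot q)\log(-\hat p\cdot q)\,,\qquad
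\langle\hat C(\hat p)\,\hat C(\hat p')\rangle\simeq\frac{GL}{\pi}\,\frac{\chi\cosh2\chi}{\sinh\chi}\,.
\end{equation}

Now define $\Psi_\pm$ by
\begin{equation}
\Phi(-i\eta\hat p)=-i\left[\eta\,\hat C(\hat p)+\Psi_\eta(\hat p)\right].
\end{equation}
Comparing \eqref{eq:CPhi} with the first equation in \eqref{eq:hatC} shows that $\Psi_\pm$ is uncorrelated with $C$ modulo translations. The same holds for $\cN$, whose contractions with $\Phi$ and $\hat C$ are proportional to those of $C$. Subtracting the second equation in \eqref{eq:hatC} from the continued propagator \eqref{eq:kernel} then leaves
\begin{equation}
\label{eq:Psi}
\langle\Psi_\eta(\hat p)\Psi_{\eta'}(\hat p')\rangle=-iGL\,\delta_{\eta\eta'}\frac{\cosh2\chi}{\sinh\chi}
=-iGL\,\delta_{\eta\eta'}\left(\frac{e^{-2\chi}}{\sinh\chi}-2\,\hat p\cdot\hat p'\right),
\end{equation}
up to terms that vanish by momentum conservation. The first form is the correlator of \cite{CM2}. No boundary condition on $H_3$ had to be chosen here, because regularity on $S^3$ fixes it.

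In the second form, $e^{-2\chi}/(4\pi\sinh\chi)$ is the decaying Green function of $-D^2+3$ on $H_3$. We can thus represent $\Psi_\pm$ as $\varphi_\pm+b_\pm\cdot\hat p$, with decaying fields $\varphi_\pm$ and constant vectors $b_\pm$ governed by
\begin{equation}
\label{eq:Coul}
S_{\text{Coul}}=\frac{1}{4G\log\Lambda}\sum_\pm\left[b_\pm^2-\frac{1}{2\pi}\int_{H_3}\left((D\varphi_\pm)^2+3\varphi_\pm^2\right)\right].
\end{equation}
The gravitational path integral over the soft region therefore takes the form
\begin{equation}
\label{eq:final}
\Big\langle\cdots\prod_j\cW_j\Big\rangle\propto\int\mathcal DC\,\mathcal D\cN\,\mathcal D\varphi_\pm\dd^4b_\pm\;e^{-I[C,\cN]+iS_{\text{Coul}}}\cdots\prod_je^{\,i\eta_jm_j\hat C(\hat p_j)+im_j\varphi_{\eta_j}(\hat p_j)+ib_{\eta_j}\cdot p_j}\,,
\end{equation}
where the dots stand for any insertions of $C_{AB}$ and $\cN_{AB}$.

In the massless limit $p_j\to E_jq_j$ with distinct directions, $m_j\hat C(\hat p_j)$ tends to $E_jC(q_j)$. This gives the vertex operators used in \cite{Himwich,NS}. The fields $\varphi_\pm$ decouple, since $m_im_je^{-3\chi_{ij}}\to0$. The phase is then produced by $b_\pm$ alone, and equals $e^{2iGs\log\Lambda}$ for total centre-of-mass energy $\sqrt s$. The coefficient of $b_\pm^2$ in \eqref{eq:Coul} is $8\pi/(\kappa^2\log\Lambda)$, the value postulated in \cite{dBHOV}.

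\section{Discussion}
\label{sec:discussion}

We have derived the infrared effective action of four-dimensional gravity from the Einstein action in a shell. The Goldstone mode and the Coulomb fields are parts of one gauge-invariant field $\Phi$, and the memory mode is $i\pi$ times the rate at which $C$ accumulates with $\log\rho$.

The derivation confirms that the Comp\`ere--Dehouck action governs the IR divergences, but through a different term than the one used in \cite{NS}. That action has a tensor part, which leads to \eqref{eq:NS}, and a scalar part. For $\rho$-independent $\sigma$, the first line of \eqref{eq:quadratic} is the Euclidean form of the scalar part, with the same coefficient. The factor $1/\log^2\Lambda$ is then the substitution $\sigma=\Phi/\log\Lambda$.

In \cite{NS} the scalar part was set to zero by a parity condition on $\sigma$. That condition removes the growing mode \eqref{eq:N}, which by \eqref{eq:softthm} is generically nonzero in a scattering amplitude. Our action also depends only on the relative supertranslation of the two cutoffs. The apparent explicit breaking of supertranslations is the cost of transforming one surface while holding the other fixed.

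The results are perturbative, and rest on Dirichlet conditions at the cutoffs and on the standard Euclidean continuation. In four dimensions we neglected interactions by taking $\Lambda_-$ large at fixed $\Lambda$. That they produce no further IR divergence at fixed $\Lambda_-$ is the known one-loop exactness of \eqref{eq:Weinberg} \cite{NaS,ASS}, which we have not reproved. The coefficients of \eqref{eq:Icel} for $d>2$ and of \eqref{eq:IY} depend on the definition of the cutoffs. The sum $\cN^++\cN^-$ enters only as a multiplier, and we have not identified it with a bulk operator.

A natural next step is to keep the cubic terms of \eqref{eq:lapse} together with worldline recoil. They carry one more power of $1/\rho$, so we expect them to be relevant for the logarithmic soft theorem.

\appendix

\section{Radiation field of the saddle point}
\label{app:memory}

Here we justify the interpretation of \eqref{eq:C} and \eqref{eq:N} for $d=2$. In the presence of the $\cW_j$, the expectation value of the metric is the saddle point of \eqref{eq:quadratic} with sources,
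\begin{equation}
\sigma=-4\pi G\sum_jm_j\,\cG(X\cdot X_j)\,,\qquad B=V_a=h^{\text{TT}}_{ab}=0\,.
\end{equation}
This $\sigma$ depends neither on $\rho$ nor on the cutoffs, so the solution extends to all radii. The diffeomorphism $\xi^\rho=-\sigma$, $\xi^a=0$ brings it to the Beig--Schmidt form
\begin{equation}
\dd s^2=\Big(1+\frac{2\sigma}{\rho}\Big)\dd\rho^2+\rho^2\Big(1-\frac{2\sigma}{\rho}\Big)h_{ab}\dd x^a\dd x^b\,.
\end{equation}
Away from the sources, the linearized Weyl tensor of this metric has vanishing magnetic part, and its electric part is \cite{BS,CD}
\begin{equation}
\label{eq:E}
R_{a\rho b\rho}=-\rho^{-1}(D_aD_b+h_{ab})\,\sigma\,.
\end{equation}

Introduce $u=x^0-r$ and $v=x^0+r$, so that $\rho\partial_\rho=u\partial_u+v\partial_v$ and $\rho^2=-uv$. In vacuum $R_{AuBv}$ has no symmetric tracefree part. The tracefree angular part of \eqref{eq:E} is therefore
\begin{equation}
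u^2R_{AuBu}+v^2R_{AvBv}=-D_{\langle A}D_{B\rangle}(\rho\sigma)\,.
\end{equation}
Duality rotates $R_{AuBu}$ and $R_{AvBv}$ in opposite senses, so the vanishing of the magnetic part makes the two terms on the left equal.

At $\scri^+$ we have $R_{AuBu}\to-\tfrac r2\partial_u^2\mathcal C_{AB}$, where $\mathcal C_{AB}(u)$ is the Bondi shear. Since $r=\rho\cosh\tau$, we also have $\rho\sigma\to r\cN/i\pi$. The continuation $x^0(1-i0)$ replaces $u$ by $u-i0$. Integrating once, with news that vanishes at large $|u|$, we find
\begin{equation}
\partial_u\mathcal C_{AB}=\frac{\cN_{AB}}{2\pi i\,(u-i0)}\,,\qquad
\int\dd u\,e^{i\omega u}\,\partial_u\mathcal C_{AB}=\cN_{AB}\quad(\omega>0)\,.
\end{equation}
Thus $\cN_{AB}$ is the soft limit of the news. Moreover, at fixed large $r$, the retarded time changes by a factor $\Lambda^2$ between $\mathcal H_-$ and $\mathcal H_+$. The shear then changes by $\cN_{AB}\log\Lambda/i\pi$, which on the saddle point equals $C_{AB}$.

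\section{Boundary action of the vector mode}
\label{app:vector}

On transverse vectors of $S^3$ one has $-D^2-2=\curl^2-4$. Write the metric as $\dd\psi^2+\cos^2\psi\,\gamma_{AB}\dd x^A\dd x^B$. For a function $k(\psi,\hat x)$, let $U[k]$ be the vector with $U_\psi=0$ and $U_A=\epsilon_A{}^BD_Bk$. Every transverse vector is a sum of a toroidal and a poloidal part,
\begin{equation}
W=U[k]+\curl U[\tilde k]\,.
\end{equation}
With a suitable orientation, the angular components of the second term are $D_A\partial_\psi\tilde k$.

For a single harmonic with $\ell\geq2$, direct evaluation gives
\begin{equation}
\int_{S^3}U[k]^2=\ell(\ell+1)\int\dd\psi\,k^2\,,\qquad \curl^2U[k]=U[\cO k]\,,\qquad
\cO=-\partial_\psi^2+\frac{\ell(\ell+1)}{\cos^2\psi}\,.
\end{equation}
The action \eqref{eq:IW} becomes
\begin{equation}
I_{\text{eff}}[W]=\frac{\ell(\ell+1)}{32\pi GL'}\int\dd\psi\left[k\,(\cO-4)\,k+\tilde k\,\cO(\cO-4)\,\tilde k\right].
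\end{equation}

The scalar action \eqref{eq:main} has the same operator $\cO-4$, acting on $\Phi\cos\psi$. The Green function of this operator is a product of two homogeneous solutions, each growing as $e^{2\tau}$. Its normalization at late times is fixed by $\langle CC\rangle\simeq16GL\,\cP^{-1}$,
\begin{equation}
(\cO-4)^{-1}(\tau,\tau')\to\frac{4}{\pi\cP}\cosh^2\tau\cosh^2\tau'\,.
\end{equation}
For $\tilde k$ we use
\begin{equation}
\frac{1}{\cO(\cO-4)}=\frac14\left[\frac{1}{\cO-4}-\frac1\cO\right].
\end{equation}
The contact terms produced by $\partial_\psi\partial_{\psi'}$ cancel in this difference. Solutions of $\cO k=0$ grow at most linearly in $\tau$, so the second term does not reach the boundary. On the first term, each $\partial_\psi=-i\partial_\tau$ gives a factor $-2i$.

Write $Y^A=D^Af+\epsilon^{AB}D_Bg$, so that $g=\lim k/\cosh^2\tau$ and $f=\lim\partial_\psi\tilde k/\cosh^2\tau$. We obtain
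\begin{equation}
\langle gg\rangle=-\langle ff\rangle=\frac{64GL'}{\ell(\ell+1)\,\cP}\,,\qquad\langle fg\rangle=0\,,
\end{equation}
and hence
\begin{equation}
\label{eq:fg}
I[Y]=\frac{1}{128GL'}\int_{\cS}\left(f\,D^2\cP f-g\,D^2\cP g\right).
\end{equation}
This form is indefinite, so the contour of $f$ is rotated. Its zero modes, at $\ell=1$, are the Lorentz transformations.

Finally, $Y^z=D^z(f-ig)$, and on the round sphere $\partial^3Y^z=\tfrac12D_z^2D^2(f-ig)$. For any two functions one has $\int\dd^2x\,\gamma^{z\bar z}D_{\bar z}^2F_1\,D_z^2F_2=\tfrac18\int_{\cS}F_1\cP F_2$. Therefore
\begin{equation}
\int\dd^2x\,\bar\partial Y^z\,\partial^3Y^z=\frac1{16}\int_{\cS}(f-ig)\,D^2\cP\,(f-ig)\,.
\end{equation}
Adding the complex conjugate and comparing with \eqref{eq:fg} gives $c/24\pi=1/(16GL')$, which is \eqref{eq:IY}.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, \emph{Infrared photons and gravitons}, Phys. Rev. \textbf{140} (1965) B516.
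\bibitem{Himwich} E.~Himwich, S.~A.~Narayanan, M.~Pate, N.~Paul and A.~Strominger, \emph{The soft S-matrix in gravity}, arXiv:2005.13433.
\bibitem{Kalyanapuram} N.~Kalyanapuram, \emph{Soft gravity by squaring soft QED on the celestial sphere}, arXiv:2011.11412.
\bibitem{NS} K.~Nguyen and J.~Salzer, \emph{Celestial IR divergences and the effective action of supertranslation modes}, arXiv:2105.10526.
\bibitem{CD} G.~Comp\`ere and F.~Dehouck, \emph{Relaxing the parity conditions of asymptotically flat gravity}, arXiv:1106.4045.
\bibitem{KM} D.~Kapec and P.~Mitra, \emph{Shadows and soft exchange in celestial CFT}, arXiv:2109.00073.
\bibitem{HMSZ} T.~He, P.~Mitra, A.~Sivaramakrishnan and K.~M.~Zurek, \emph{An on-shell derivation of the soft effective action in abelian gauge theories}, arXiv:2403.14502.
\bibitem{HRZ} T.~He, A.-M.~Raclariu and K.~M.~Zurek, \emph{An infrared on-shell action and its implications for soft charge fluctuations in asymptotically flat spacetimes}, arXiv:2408.01485.
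\bibitem{CM1} S.~Choi and P.~Mitra, \emph{A holographic model for soft photons and gravitons in four dimensions}, arXiv:2603.14499.
\bibitem{FPR} L.~Freidel, D.~Pranzetti and A.-M.~Raclariu, \emph{A discrete basis for celestial holography}, arXiv:2212.12469.
\bibitem{BDV} A.~Bissi, L.~Donnay and B.~Valsesia, \emph{Logarithmic doublets in CCFT}, arXiv:2407.17123.
\bibitem{AN} S.~Agrawal and K.~Nguyen, \emph{Soft theorems and spontaneous symmetry breaking}, arXiv:2504.10577.
\bibitem{CM2} S.~Choi and P.~Mitra, \emph{Dressed Fock spaces in gauge theory and gravity}, arXiv:2606.15988.
\bibitem{dBHOV} J.~de~Boer, J.~Hartong, N.~A.~Obers and S.~Vandoren, \emph{Celestial Carroll theory}, arXiv:2612.15040.
\bibitem{Chien} Y.-T.~Chien, M.~D.~Schwartz, D.~Simmons-Duffin and I.~W.~Stewart, \emph{Jet physics from static charges in AdS}, arXiv:1109.6010.
\bibitem{MW} D.~J.~Miller and C.~D.~White, \emph{The gravitational cusp anomalous dimension from AdS space}, arXiv:1201.2358.
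\bibitem{GS} U.~Gen and M.~Sasaki, \emph{Radion on the de Sitter brane}, arXiv:gr-qc/0011078.
\bibitem{CF} Z.~Chacko and P.~J.~Fox, \emph{Wave function of the radion in the dS and AdS brane worlds}, arXiv:hep-th/0102023.
\bibitem{AAG} D.~Anninos, R.~Arias and D.~A.~Galante, \emph{Umbilic observatories}, arXiv:2610.40783.
\bibitem{tachyon} \emph{Supertranslation Goldstone and de Sitter tachyons}, arXiv:2212.09646.
\bibitem{York} J.~W.~York, \emph{Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity}, J. Math. Phys. \textbf{14} (1973) 456.
\bibitem{GHP} G.~W.~Gibbons, S.~W.~Hawking and M.~J.~Perry, \emph{Path integrals and the indefiniteness of the gravitational action}, Nucl. Phys. B \textbf{138} (1978) 141.
\bibitem{Troessaert} C.~Troessaert, \emph{The BMS4 algebra at spatial infinity}, arXiv:1704.06223.
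\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992) 557.
\bibitem{CL} M.~Campiglia and A.~Laddha, \emph{Asymptotic symmetries of gravity and soft theorems for massive particles}, arXiv:1509.01406.
\bibitem{NS2} K.~Nguyen and J.~Salzer, \emph{The effective action of superrotation modes}, arXiv:2008.03321.
\bibitem{CFS} C.~Cheung, A.~de~la~Fuente and R.~Sundrum, \emph{4D scattering amplitudes and asymptotic symmetries from 2D CFT}, arXiv:1609.00732.
\bibitem{PV} S.~Pasterski and H.~Verlinde, \emph{Chaos in celestial CFT}, arXiv:2201.01630.
\bibitem{OTTW} N.~Ogawa, T.~Takayanagi, T.~Tsuda and T.~Waki, \emph{Wedge holography in flat space and celestial holography}, arXiv:2207.06735.
\bibitem{NaS} S.~G.~Naculich and H.~J.~Schnitzer, \emph{Eikonal methods applied to gravitational scattering amplitudes}, arXiv:1101.1524.
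\bibitem{ASS} R.~Akhoury, R.~Saotome and G.~Sterman, \emph{Collinear and soft divergences in perturbative quantum gravity}, arXiv:1109.0270.
\bibitem{BS} R.~Beig and B.~G.~Schmidt, \emph{Einstein's equations near spatial infinity}, Commun. Math. Phys. \textbf{87} (1982) 65.
\end{thebibliography}

\end{document}
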